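# The Hambly–Lyons theorem via an explicit height function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Lyons proved that a path of bounded variation has trivial signature if and only if it is tree-like, that is, admits a height function. We give a short proof in which the height function is written down explicitly. Its value $h(t)$ is the total variation norm of the image of the measure $dX|_{[0,t)}$ under the running signature. The height inequality follows from a single first-entrance time. The converse follows by cutting time into sets on which $dX$ has total mass zero. The proof uses only Stieltjes measures and the Stone–Weierstrass theorem.

## 1. The theorem

A *path* is a continuous map $X:[0,T]\to\mathbb R^d$ of bounded variation. Fix any norm $|\cdot|$ on $\mathbb R^d$, and let $L(s,t)$ be the length of $X$ on $[s,t]$. The iterated integrals of $X$ are indexed by the words $w$ in the letters $1,\dots,d$:
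$$
S^{\emptyset}_t=1,\qquad S^{wi}_t=\int_0^t S^w_v\,dX^i_v .
$$
We call $S_t=(S^w_t)_w$ the *running signature* and $S_T$ the *signature* of $X$. The signature is *trivial* if it equals $S_0=(1,0,0,\dots)$.

For a continuous function $h:[0,T]\to[0,\infty)$ and $s\le t$, put
$$
\rho_h(s,t)=\rho_h(t,s)=h(s)+h(t)-2\min_{[s,t]}h .
$$
Following [HL], $X$ is *tree-like* if there is such an $h$ with $h(0)=h(T)=0$ and
$$
|X_t-X_s|\le\rho_h(s,t)\qquad\text{for all }s,t. \tag{1}
$$
Then $h$ is a *height function* for $X$. If $h$ can be chosen of bounded variation, $X$ is *Lipschitz tree-like*.

**Theorem (Hambly–Lyons).** *For every path $X$ the following are equivalent.*

* **(a)** *The signature of $X$ is trivial.*
* **(b)** *$X$ has a height function with $|h(t)-h(s)|\le L(s,t)$ for all $s\le t$. In particular, $X$ is Lipschitz tree-like.*
* **(c)** *$X$ is tree-like.*
* **(d)** *There is a continuous $h\ge0$ with $h(0)=h(T)=0$ such that $X_s=X_t$ whenever $\rho_h(s,t)=0$.*

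The equivalence (a)⇔(c) is the main theorem of [HL], Theorem 1 in the arXiv version. That a height function can be chosen with variation at most that of $X$ is a separate theorem in [HL, §4]. Condition (d) is a reformulation of the later definition of "tree-like" by factorisation through a real tree; see [BGLY, §1].

The implications (b)⇒(c)⇒(d) are immediate. We prove (a)⇒(b) in Section 3 and (d)⇒(a) in Section 4.

## 2. Earlier proofs, and what is new

Chen [C2] proved uniqueness of the signature for irreducible piecewise regular paths. I know of three proofs for bounded variation.

**Hambly and Lyons [HL]** approximate a path with trivial signature by weakly piecewise linear paths with trivial signature. This uses the area formula, Lebesgue differentiation, Lusin's theorem and rank-one 1-forms. They treat the approximants by hyperbolic development or by Chen's theorem, and obtain a height function by compactness. For the converse they modify the height function and approximate by piecewise linear tree-like paths.

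**Boedihardjo, Geng, Lyons and Yang [BGLY]** prove the theorem more generally for weakly geometric rough paths. They integrate 1-forms along truncations of the running signature, erase loops, and show that the set of signatures is a real tree. For the converse they approximate by paths in finite trees.

**Schachermayer, Teichmann and Tissot-Daguette [STT]** gave the simplest previous proof I know of, in September 2026. They define "tree-like" by factorisation through a compact tree.

* Using Stone–Weierstrass, winding numbers and polynomial approximation of the angle form, they show that a running signature is never a simple closed curve.
* They deduce that its range is uniquely arcwise connected. This step requires arcs in the range to exist, and a simple closed curve in the range to be, after translation in the tensor algebra, itself a running signature.
* For the converse they induct on word length. The inductive step uses Lévy's theorem that a tree-like loop contracts within its own range [L], Cauchy's theorem, and the formula for signed area as an integral of winding numbers.
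* The equivalence with the height-function definition of [HL] is quoted.

**What is new** here is the proof, which rests on two arguments.

1. For (a)⇒(b), the height function is given by formula (2) below and verified by a first-entrance argument. No tree is constructed. No arcs, loop erasure, winding numbers or approximating paths are needed.
2. For (d)⇒(a), the inductive step follows from countable additivity of $dX$. This replaces the contraction theorem, Cauchy's theorem and the area–winding formula.

Both arguments work directly with the original definition, so no equivalence of definitions is needed. Neither uses Chen's identity or any reparametrisation.

**Borrowed ideas.** Integrating functions of the running signature is the key idea of [BGLY], building on [HL] and [LQ]. Applying Stone–Weierstrass on the range of the full running signature is [STT, Proposition 2.4]. The induction on word length is organised as in [STT, Proposition 3.5]. Decomposing a function into excursions above a level is standard in the coding of trees by functions; see [P] for its use in integration.

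**Facts used.** We use only the following textbook material.

* The Stieltjes measure $dX$ is an $\mathbb R^d$-valued Borel measure without atoms. Its variation on $[s,t]$ is $L(s,t)$, which is continuous in $(s,t)$. Integration by parts holds for continuous functions of bounded variation.
* The total variation $\|\nu\|=\sup\sum_j|\nu(A_j)|$, taken over finite Borel partitions, is a norm on $\mathbb R^d$-valued measures. If $\nu$ and $\nu'$ are concentrated on disjoint Borel sets, then $\|\nu+\nu'\|=\|\nu\|+\|\nu'\|$.
* On a compact metric space $K$, a subalgebra of $C(K)$ that contains the constants and separates points is dense (Stone–Weierstrass). Hence a finite signed Borel measure on $K$ is determined by its integrals against such an algebra.

## 3. Trivial signature implies tree-like

Let $X$ be any path. The map $t\mapsto S_t$ is continuous into a countable product of real lines, so its range $K$ is compact and metrisable. Define $\mathbb R^d$-valued Borel measures $\mu_t$ on $K$, and a function $h$, by
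$$
\boxed{\ \mu_t(A)=\int_{[0,t)}\mathbf 1_A(S_v)\,dX_v,\qquad h(t)=\|\mu_t\|.\ } \tag{2}
$$
The idea is that when $S$ retraces its steps, the two passages cancel in $\mu_t$.

For $s\le t$, the measure $\mu_t-\mu_s$ is the image under $S$ of $dX|_{[s,t)}$. Its value on $K$ is $X_t-X_s$, and taking images does not increase total variation. Therefore
$$
|X_t-X_s|\le\|\mu_t-\mu_s\|\le L(s,t). \tag{3}
$$
In particular $|h(t)-h(s)|\le L(s,t)$, so $h$ is continuous. Clearly $h\ge 0$ and $h(0)=0$.

**Lemma 1.** *If $S_s=S_t$, then $\mu_s=\mu_t$.*

*Proof.* Let $\mathcal A\subset C(K)$ be the linear span of the coordinate functions $z\mapsto z^w$. It contains $z^\emptyset=1$ and separates points. Integration by parts gives
$$
S^{wi}_tS^{w'j}_t=\int_0^t S^{w}S^{w'j}\,dX^i+\int_0^t S^{wi}S^{w'}\,dX^j .
$$
By induction on the total length of the two words, a product of two iterated integrals is thus a linear combination of iterated integrals, with coefficients independent of $t$ and $X$. So $\mathcal A$ is an algebra. By Stone–Weierstrass, $\mu_t$ is determined by the numbers
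$$
\int_K z^w\,d\mu^i_t(z)=\int_0^tS^w_v\,dX^i_v=S^{wi}_t ,
$$
and these are coordinates of $S_t$. ∎

**Lemma 2.** *For every path $X$, the function $h$ in (2) satisfies (1).*

*Proof.* Fix $s\le t$ and let $C=S([s,t])$, a compact set. Let $r$ be the first time in $[0,T]$ at which $S_r\in C$. Choose $u\in[s,t]$ with $S_u=S_r$.

By Lemma 1, $\mu_u=\mu_r$. This measure is concentrated on $K\setminus C$, because $S$ avoids $C$ during $[0,r)$. For every $v\in[s,t]$, the measure $\mu_v-\mu_u$ is concentrated on $C$, because $S$ stays in $C$ between the times $u$ and $v$. So the norms add, and by (3),
$$
h(v)=\|\mu_u\|+\|\mu_v-\mu_u\|\ \ge\ h(u)+|X_v-X_u| .
$$
Taking $v=s$ and $v=t$ gives
$$
|X_t-X_s|\le|X_s-X_u|+|X_t-X_u|\le h(s)+h(t)-2h(u)\le\rho_h(s,t).\qquad∎
$$

**Proof of (a)⇒(b).** If $S_T=S_0$, then $\mu_T=\mu_0=0$ by Lemma 1, so $h(T)=0$. By Lemma 2, $h$ is a height function. The bound on its increments was noted after (3). ∎

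## 4. Tree-like implies trivial signature

Now let $h$ be any function as in (d), and write $\rho=\rho_h$. Call a continuous function $f:[0,T]\to\mathbb R$ *invariant* if $f(s)=f(t)$ whenever $\rho(s,t)=0$.

**Lemma 3.** *If $f$ is invariant, $a<b$ and $\rho(a,b)=0$, then $\int_a^b f\,dX=0$.*

*Proof.* Fix $\eta>0$. The continuous function $\rho$ is positive on the compact set $\{(s,t):|f(s)-f(t)|\ge\eta\}$. So there is $\varepsilon>0$ such that
$$
\rho(s,t)\le2\varepsilon\quad\Longrightarrow\quad|f(s)-f(t)|<\eta. \tag{4}
$$

For $k\in\mathbb Z$, call the connected components of $\{t\in[a,b]:h(t)>k\varepsilon\}$ the *$k$-intervals*. There are countably many. Since $h(a)=h(b)=\min_{[a,b]}h$, a $k$-interval $I$ is either all of $[a,b]$ or an open interval with $h=k\varepsilon$ at both ends. In both cases its endpoints $p<q$ satisfy $\rho(p,q)=0$. By (d),
$$
\int_I dX=X_q-X_p=0.
$$

Define the *slice* of a $k$-interval $I$ to be
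$$
E=\{t\in I:h(t)\le(k+1)\varepsilon\}.
$$
It is obtained from $I$ by removing countably many disjoint $(k+1)$-intervals, so $\int_E dX=0$ as well. If $s,t\in E$, then $h(s),h(t)\le(k+1)\varepsilon$, while $h>k\varepsilon$ between $s$ and $t$. Hence $\rho(s,t)\le2\varepsilon$.

Each $t$ satisfies $k\varepsilon<h(t)\le(k+1)\varepsilon$ for exactly one $k$, so the nonempty slices form a countable Borel partition of $[a,b]$. Pick a point $t_E$ in each. By (4),
$$
\Big|\int_a^b f\,dX\Big|=\Big|\sum_E\int_E\big(f-f(t_E)\big)\,dX\Big|\le\eta\,L(a,b).
$$
Let $\eta\to0$. ∎

**Proof of (d)⇒(a).** The constant $S^\emptyset$ is invariant. If $S^w$ is invariant, then so is $S^{wi}$, by Lemma 3. Hence every $S^w$ is invariant. Since $\rho(0,T)=0$, we get $S_T=S_0$. ∎

This completes the proof of the theorem.

## 5. The reduced path group

This section is not needed for the theorem. It derives the corollaries stated with the theorem in [HL], and identifies the function (2).

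Write $\operatorname{Sig}(X)$ for the signature, viewed in the algebra of tensor series. Write $*$ for concatenation and $\overleftarrow X$ for time reversal. Here we use the standard facts [C1, C2] that the signature is unchanged by translation and by arc-length parametrisation, and that
$$
\operatorname{Sig}(X*Y)=\operatorname{Sig}(X)\otimes\operatorname{Sig}(Y),\qquad \operatorname{Sig}(\overleftarrow X)=\operatorname{Sig}(X)^{-1}. \tag{5}
$$
Write $X\sim Y$ if $X*\overleftarrow Y$ is Lipschitz tree-like.

**Corollary 4.** *$X\sim Y$ if and only if $\operatorname{Sig}(X)=\operatorname{Sig}(Y)$. Hence $\sim$ is an equivalence relation, and its classes form a group under concatenation.*

*Proof.* The first statement is the theorem applied to $X*\overleftarrow Y$, together with (5). It identifies the classes with the signatures of paths, and these form a group by (5). ∎

**Corollary 5.** *Let $h$ be given by (2), and let $\ell=h(T)$. The least length of a path with the same signature as $X$ is $\ell$. It is attained by*
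$$
Y_x=X_{\tau(x)},\qquad \tau(x)=\max\{t:h(t)=x\},\qquad 0\le x\le\ell .
$$
*Every minimiser, parametrised by arc length, is a translate of $Y$.*

Applied to $X|_{[0,t]}$, this says that $h(t)$ is the length of the reduced path of $X|_{[0,t]}$.

*Proof.* Write $h_Z$ for the function (2) of a path $Z$. The proof of Lemma 1 applies equally to two different paths, with $K$ the union of the ranges of their running signatures, because the coefficients in the product rule do not depend on the path. Therefore
$$
h_Z(t)\ \text{ depends only on }\operatorname{Sig}(Z|_{[0,t]}). \tag{6}
$$

*Lower bound.* If $\operatorname{Sig}(Z)=\operatorname{Sig}(X)$, then $h_Z$ goes from $0$ to $\ell$ by (6). By (3), $Z$ has length at least $\ell$.

*Existence.* By the intermediate value theorem, $\tau(x)$ is defined and $h\ge x$ on $[\tau(x),T]$. Thus $\rho_h(\tau(x),\tau(y))=|x-y|$. By Lemma 2, $Y$ is 1-Lipschitz, so its length is at most $\ell$. Also $Y_\ell=X_T$.

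Extend $h$ to a function $g$ on $[0,T+\ell]$ by $g(T+\ell-x)=x$ for $0\le x\le\ell$. We claim that $g$ is a height function for $X*\overleftarrow Y$. For two times on the same side of $T$, inequality (1) is Lemma 2 or the Lipschitz bound on $Y$. For $s\le T$ and $0\le x\le\ell$, the interval between $s$ and $\tau(x)$ lies in $[s,T]$ or in $[\tau(x),T]$. Hence
$$
|X_s-Y_x|\le\rho_h(s,\tau(x))\le h(s)+x-2\min\Big(x,\ \min_{[s,T]}h\Big)=\rho_g(s,T+\ell-x).
$$
This proves the claim. The theorem and (5) now give $\operatorname{Sig}(Y)=\operatorname{Sig}(X)$.

*Uniqueness.* Let $Z$ be a minimiser, parametrised by arc length on $[0,\ell]$ and translated so that $Z_\ell=Y_\ell$. The functions $h_Y$ and $h_Z$ are 1-Lipschitz on $[0,\ell]$ and go from $0$ to $\ell$. So $h_Y(x)=h_Z(x)=x$.

Let $W=Y*\overleftarrow Z$. By (5), $W|_{[0,2\ell-x]}$ has the same signature as $Z|_{[0,x]}$. By (6), $h_W(x)=h_W(2\ell-x)=x$ for all $x\in[0,\ell]$. Hence $\rho_{h_W}(x,2\ell-x)=0$, and Lemma 2 gives $Y_x=W_x=W_{2\ell-x}=Z_x$. ∎
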